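\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}

\begin{document}
\title{A short proof of a sharp Poincar\'e inequality in curved strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a strip of width $\delta$ lying along one side of a planar arc that has an axis of symmetry. Brandolini, Chiacchio, Dryden and Langford proved a sharp lower bound for the first Neumann eigenvalue of $D$ with an odd eigenfunction. We obtain their theorem by applying the classical, unweighted Wirtinger inequality on each curve parallel to the arc. The argument also improves the constant, and it shows that concavity of the curvature is unnecessary as long as the strip does not overlap itself.
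\end{abstract}

\maketitle

\section{Introduction}

Given a bounded domain $D\subset\R^2$ with outer normal $\mathbf n$, consider the Neumann problem
\begin{equation}\label{NP}
\left\{
\begin{array}{ll}
-\Delta u=\mu u &\mbox{in } D,\\[4pt]
\frac{\partial u}{\partial \mathbf n}=0 &\mbox{on } \partial D,
\end{array}
\right.
\end{equation}
understood in the weak sense. Each eigenfunction $u$ belongs to $H^1(D)$, is smooth inside $D$, and satisfies
\begin{equation}\label{energy}
\int_D|\nabla u|^2\,dxdy=\mu\int_D u^2\,dxdy.
\end{equation}
Lower bounds for the eigenvalues therefore follow from Poincar\'e inequalities.

For convex $D$ of diameter $d$, Payne and Weinberger \cite{PW} showed that the first positive eigenvalue is at least $\pi^2/d^2$. Without convexity the diameter alone gives no lower bound, and other data must be used, such as the relative isoperimetric constant \cite{BCT}. Brandolini, Chiacchio, Dryden and Langford \cite{BCDL} found an explicit bound for the following symmetric strips, which in general are not convex.

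Let $\gamma(s)=(x(s),y(s))$, $0\le s\le L$, be a smooth unit-speed curve, simple and non-closed, such that
\begin{equation}\label{sym}
\gamma(L-s)=(-x(s),y(s)).
\end{equation}
Write $T=(x',y')$ for its tangent, $N=(y',-x')$ for its normal, and $k=x'y''-y'x''$ for its signed curvature. For $\delta>0$ put
\[
\Phi(r,s)=\gamma(s)+rN(s),\qquad D=\Phi\big((0,\delta)\times(0,L)\big).
\]
We call $u$ \emph{odd} if $u(-x,y)=-u(x,y)$, and we let $\mu_1^{odd}(D)$ be the least eigenvalue of \eqref{NP} that admits an odd eigenfunction.

\begin{theorem}\label{main}
Assume that $1+\delta k>0$ on $[0,L]$ and that one of the following holds:
\begin{itemize}
\item[(a)] $k$ is concave on $[0,L]$ and $D$ is simply connected;
\item[(b)] $\Phi$ is one-to-one on $(0,\delta)\times(0,L)$.
\end{itemize}
Then
\begin{equation}\label{bound}
\mu_1^{odd}(D)\ge\frac{\pi^2}{\Lambda^2}\ge B\,\frac{\pi^2}{L^2},
\end{equation}
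where
\[
\Lambda=\max\left\{L,\ L+\delta\int_0^Lk(s)\,ds\right\},\qquad
B=\min_{r\in[0,\delta],\,s\in[0,L]}\frac1{(1+rk(s))^2}.
\]
When $\gamma$ is a line segment, both inequalities in \eqref{bound} are equalities.
\end{theorem}

The bound $\mu_1^{odd}(D)\ge B\pi^2/L^2$ under hypothesis (a), with its case of equality, is \cite[Theorem 1.1]{BCDL}. The proof given there cuts $D$ into $n$ layers and replaces the eigenfunction on each layer by a function of $s$ alone. It controls the errors through a uniform bound on second derivatives, applies the Payne--Weinberger inequality for concave weights, and lets $n\to\infty$. Brandolini, Chiacchio and Langford \cite{BCL} later treated the $p$-Laplacian and strips of variable width by the same slicing scheme, using the weighted inequality of \cite{FNT}.

Our observation is that the weight $1+rk(s)$ in those proofs is the speed of the parallel curve $s\mapsto\Phi(r,s)$. It disappears when each parallel curve is measured by its own arc length. No weighted inequality, approximation, or regularity up to the boundary is then needed. Integrating a one-dimensional inequality over a family of curves is a well-known device; the closest use of it that we know is due to Colbois and Savo \cite{CS}, who apply it on closed level curves to estimate magnetic eigenvalues. To our knowledge it has not been applied in this form to the present problem.

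Section 2 contains the proof, followed by two remarks and an example. Like the earlier proofs, it starts from the fact that $(r,s)$ are global coordinates on $D$, which is condition (b). This is a standing assumption in \cite{BCL}, and in \cite{BCDL} it is obtained by citing the global invertibility theorem. The usual form of that theorem requires the map to be proper, which is not evident here, so we check directly in the Appendix that (a) implies (b). Concavity is used nowhere else.

\section{Proof of the main result}

The only inequality we need is Wirtinger's, which we recall with its standard proof.

\begin{lemma}\label{W}
If $v\in H^1(0,\ell)$ has mean value zero, then
\[
\int_0^\ell v'(\sigma)^2\,d\sigma\ge\frac{\pi^2}{\ell^2}\int_0^\ell v(\sigma)^2\,d\sigma,
\]
with equality only for multiples of $\cos(\pi\sigma/\ell)$.
\end{lemma}

\begin{proof}
Expand $v=\sum_{n\ge1}a_n\cos(n\pi\sigma/\ell)$. Integration by parts shows that the sine coefficients of $v'$ are $-n\pi a_n/\ell$. Now apply Parseval's identity to $v$ and $v'$.
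\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Under either hypothesis $\Phi$ is one-to-one (see Proposition \ref{inj}). Since $N'=kT$, we have
\begin{equation}\label{frame}
\Phi_r=N,\qquad \Phi_s=(1+rk)\,T,
\end{equation}
and $1+rk>0$ for $0\le r\le\delta$. Thus $1+rk$ is both the Jacobian of $\Phi$ and the speed of the curve $\gamma_r=\Phi(r,\cdot)$. If $\sigma$ denotes arc length along $\gamma_r$, it follows that
\begin{equation}\label{fubini}
\int_D f\,dxdy=\int_0^\delta\left(\int_{\gamma_r}f\,d\sigma\right)dr
\qquad\text{for measurable } f\ge0.
\end{equation}
The length $L_r=\int_0^L(1+rk)\,ds$ of $\gamma_r$ is affine in $r$, and $1+rk\le B^{-1/2}$. Hence
\[
L_r\le\max\{L_0,L_\delta\}=\Lambda\le B^{-1/2}L,
\]
which gives the second inequality in \eqref{bound}.

Let $u$ be an odd eigenfunction for $\mu_1^{odd}(D)$. By \eqref{sym}, reflection in the $y$-axis sends $\Phi(r,s)$ to $\Phi(r,L-s)$. Each $\gamma_r$ is therefore symmetric, and the restriction of $u$ to it is odd about its midpoint. For almost every $r$ this restriction lies in $H^1(0,L_r)$, by \eqref{fubini}, and Lemma \ref{W} gives
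\begin{equation}\label{key}
\int_{\gamma_r}|\nabla u|^2\,d\sigma
\ge\int_{\gamma_r}\left(\frac{du}{d\sigma}\right)^2d\sigma
\ge\frac{\pi^2}{L_r^2}\int_{\gamma_r}u^2\,d\sigma
\ge\frac{\pi^2}{\Lambda^2}\int_{\gamma_r}u^2\,d\sigma.
\end{equation}
Integrating over $r\in(0,\delta)$ and using \eqref{fubini} and \eqref{energy}, we get $\mu_1^{odd}(D)\ge\pi^2/\Lambda^2$.

If $\gamma$ is a segment, then $B=1$, $\Lambda=L$, and $D$ is a rectangle with vertical sides on $x=\pm L/2$. The function $\sin(\pi x/L)$ is an odd eigenfunction with eigenvalue $\pi^2/L^2$, so equality holds throughout \eqref{bound}.
\end{proof}

\begin{remark}
Only segments give $\mu_1^{odd}(D)=\pi^2/\Lambda^2$. Indeed, this forces equality throughout \eqref{key} for almost every $r$. From the first step of \eqref{key}, $u\circ\Phi$ is a function $g(s)$ of $s$ alone. From the other two,
\[
g(s)=A_r\cos\left(\frac{\pi}{\Lambda}\int_0^s(1+rk(t))\,dt\right)
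\]
for almost every $r$, with $A_r\ne0$. Letting $s\to0$ shows that $A_r$ does not depend on $r$. Since the cosine is one-to-one on $[0,\pi]$, neither does the integral. Hence $k\equiv0$.
\end{remark}

\begin{remark}
Let $p>1$ and $\pi_p=2\pi(p-1)^{1/p}/(p\sin(\pi/p))$. The $L^p$ form of Wirtinger's inequality states that $\int_0^\ell|v'|^p\ge(\pi_p/\ell)^p\int_0^\ell|v|^p$ whenever $v\in W^{1,p}(0,\ell)$ and $\int_0^\ell|v|^{p-2}v=0$. Using it in \eqref{key} gives
\[
\int_D|\nabla u|^p\,dxdy\ge\left(\frac{\pi_p}{\Lambda}\right)^p\int_D|u|^p\,dxdy
\]
for every odd $u\in W^{1,p}(D)$. This contains the constant-width estimate of \cite[Theorem 1.2]{BCL}.
\end{remark}

\begin{example}[Catenary]
Let $\gamma$ be the graph of $y=\cosh x$, $|x|\le a$, traversed from left to right. Then $L=2\sinh a$, $k>0$, and $\int_0^Lk\,ds=2\arctan(\sinh a)<\pi$. Condition (b) holds by Lemma \ref{turn} below, so for all $a,\delta>0$,
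\[
\mu_1^{odd}(D)\ge\frac{\pi^2}{4\big(\sinh a+\delta\arctan(\sinh a)\big)^2}.
\]
The bound in \cite[Example 2]{BCDL} has $\sinh a$ in place of $\arctan(\sinh a)$, and concavity restricts it to $\sinh a\le1/\sqrt3$.
\end{example}

\section{Appendix}

We verify that the coordinates $(r,s)$ are global under hypothesis (a). As before, $1+\delta k>0$. Write
\[
T=(\cos\theta,\sin\theta),\qquad N=(\sin\theta,-\cos\theta),\qquad \theta'=k.
\]
We first note that the strip cannot overlap itself unless its tangent turns by more than $\pi$.

\begin{lemma}\label{turn}
If $s_1<s_2$ and the oscillation of $\theta$ on $[s_1,s_2]$ is at most $\pi$, then $\Phi(r_1,s_1)\ne\Phi(r_2,s_2)$ for all $r_1,r_2\in(0,\delta)$.
\end{lemma}

\begin{proof}
Choose $t\in[s_1,s_2]$ so that $\theta(t)$ is the midpoint of $\theta([s_1,s_2])$, and let $e=T(t)$. Then $T\cdot e\ge0$ on $[s_1,s_2]$, with strict inequality near $t$. Since $\Phi(r,t)\cdot e$ does not depend on $r$, \eqref{frame} gives
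\[
\big(\Phi(r_2,s_2)-\Phi(r_1,s_1)\big)\cdot e
=\int_{s_1}^t(1+r_1k)\,T\cdot e\,ds+\int_t^{s_2}(1+r_2k)\,T\cdot e\,ds>0.\qedhere
\]
\end{proof}

The idea of the next proof is that an overlapping strip would surround the center of curvature at an endpoint of $\gamma$, a point that lies outside $D$. The estimate \eqref{TK} is the classical computation behind the Tait--Kneser theorem on nested osculating circles; see \cite{GTT}.

\begin{proposition}\label{inj}
If $k$ is concave and $D$ is simply connected, then $\Phi$ is one-to-one on $(0,\delta)\times(0,L)$.
\end{proposition}

\begin{proof}
Shift the parameter so that $s\in[-h,h]$, where $h=L/2$. Then $x$ is odd, while $y$ and $k$ are even. Rotating the plane by $\pi$ if necessary, we may take $\theta(0)=0$. We have $x>0$ on $(0,h]$, since $x'(0)=1$ and $x(s)=0$ would give $\gamma(s)=\gamma(-s)$. Also $k'\le0$ on $[0,h]$, since $k$ is even and concave. Hence $(\sin\theta-kx)'=-k'x\ge0$ there, and
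\begin{equation}\label{sin}
\sin\theta\ge kx\qquad\text{on }[0,h].
\end{equation}
For $s>0$ the first coordinate of $\Phi(r,s)$ is thus $x+r\sin\theta\ge(1+rk)x>0$. By symmetry, it always has the sign of $s$. As $\Phi(\cdot,s)$ is one-to-one, it suffices to rule out
\begin{equation}\label{overlap}
\Phi(r_1,s_1)=\Phi(r_2,s_2),\qquad 0<s_1<s_2<h,\quad r_1,r_2\in(0,\delta).
\end{equation}
Assuming \eqref{overlap}, we show that the oscillation of $\theta$ on $[s_1,s_2]$ is at most $\pi$, contrary to Lemma \ref{turn}.

Let $s_0=\inf\{s\in[0,h]:k(s)<0\}$, with $s_0=h$ if this set is empty. On $[0,s_0]$ the angle $\theta$ is nondecreasing, and $\sin\theta\ge0$ by \eqref{sin}. Therefore
\begin{equation}\label{half}
0\le\theta\le\pi\qquad\text{on }[0,s_0].
\end{equation}
This settles the case $s_2\le s_0$, so suppose that $s_2>s_0$.

On $(s_0,h]$ the radius of curvature $\rho=-1/k$ is nonincreasing and larger than $\delta$. The center of curvature $c=\gamma+\rho N$ satisfies $c'=\rho'N$, so
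\begin{equation}\label{TK}
|c(h)-c(s)|\le\rho(s)-\rho(h).
\end{equation}
Since $c(s)-\Phi(r,s)=(\rho(s)-r)N(s)$, we obtain $(c(h)-\Phi(r,s))\cdot N(s)\ge\rho(h)-r>0$ for $s>s_0$, and by continuity for $s=s_0$. On $[0,s_0]$ the function $s\mapsto\Phi(r,s)\cdot N(s_0)$ has derivative $(1+rk(s))\sin(\theta(s_0)-\theta(s))$, which is nonnegative by \eqref{half}. Writing $s^*=\max\{s,s_0\}$, we conclude that
\begin{equation}\label{side}
\big(c(h)-\Phi(r,s)\big)\cdot N(s^*)>0\qquad\text{on }(0,\delta)\times[0,h).
\end{equation}

In particular, the continuous vector field $(X,Y)\mapsto c(h)-(|X|,Y)$ has no zero in $D$. Because $D$ is simply connected, this field has a continuous argument $\alpha:D\to\R$. Inequality \eqref{side} says that the continuous function $\theta(s^*)-\alpha(\Phi(r,s))$ has positive sine on the connected set $(0,\delta)\times[0,h)$. Its values therefore lie in a single open interval of length $\pi$. Comparing them at the two points in \eqref{overlap} gives
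\[
\theta(s_1^*)-\theta(s_2)<\pi.
\]
Moreover $\theta(s_1^*)-\theta(s_1)\le\pi$, by \eqref{half} if $s_1<s_0$ and trivially otherwise. Since $\theta$ is nondecreasing on $[s_1,s_1^*]$ and decreasing on $[s_1^*,s_2]$, its oscillation on $[s_1,s_2]$ is at most $\pi$, as required.
\end{proof}

\end{document}
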